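# Tensor Decomposition in Polynomial Time up to Rank Linear in the Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sylvester's algorithm decomposes every binary form of degree $d$ in polynomial time. We show that the same is possible, in any number of variables, for every form of rank $O(d)$, and more generally for multihomogeneous tensors. The tensor need not be generic, nor its decomposition unique. The method finds a minimal decomposition in a family built from kernels of moment matrices and depending on a bounded number of parameters. The range is essentially optimal: computing the rank is NP-hard for forms of rank at most $d^{1+\varepsilon}$. As an application, we approximate the rank of every ternary form within a constant factor.

## 1. Introduction

Writing a tensor as a shortest sum of tensors of rank one is a basic task in signal processing, statistics and algebraic complexity. For matrices it is linear algebra. For tensors of higher order it is NP-hard, even for cubic forms [20]. One would therefore like to know large classes in which *every* tensor can be decomposed efficiently.

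We consider tensors
$$T\in S^{\delta_1}(E_1)\otimes\cdots\otimes S^{\delta_k}(E_k),\qquad \dim E_i=n_i+1,$$
over an algebraically closed field $\mathbb K$ of characteristic $0$. We put $n=\sum n_i$, $|\delta|=\sum\delta_i$ and $d=\min\delta_i\ge1$. For $k=1$, the tensor is a form of degree $d$ and its rank is the Waring rank.

Binary forms were settled by Sylvester; see [10]. In more variables, the catalecticant method [14] treats all forms of rank up to about $d/2$. There are specific procedures for border rank at most $3$ [4] and rank at most $5$ [16]. Ballico and Bernardi [2] studied forms whose rank exceeds their border rank, the two adding up to at most $2d+1$, and reduced them to a binary form plus some powers. This is the closest predecessor of our approach.

On the side of complexity theory, the worst-case algorithms of [6, 18] are polynomial when the rank is constant or grows very slowly. The algorithm of [21] treats more general sums of powers when the degree is polynomially larger than the number of terms.

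The moment matrix method of Brachat, Comon, Mourrain and Tsigaridas [8] was extended to multihomogeneous tensors by Bernardi, Brachat, Comon and Mourrain [3]; see also [5]. It aims at arbitrary tensors, but leads to nonlinear systems in many unknown moments. Our main contribution is to bound the number of nonlinear unknowns in terms of $k$ and the *ratio* of rank to degree.

**Theorem 1.1.** *Given an integer $r\geq1$ and access to evaluations of $T$, one can decide whether $T$ has rank at most $r$, and if so compute a minimal decomposition, in*
$$n^{O(1)}\,(2r|\delta|)^{\operatorname{poly}(k,\lceil r/d\rceil)}$$
*operations. In particular, for each fixed $\kappa$, all forms of degree $d$ and rank at most $\kappa d$ can be decomposed in time polynomial in $n$ and $d$.*

Theorem 3.6 also allows any number of additional terms, provided that they are separated from the others in low degree. The next result shows that the linear range is the natural one.

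**Theorem 1.2.** *Consider forms given by arithmetic formulas over $\mathbb Q$. For every $\varepsilon>0$, computing the complex Waring rank of forms of degree $d$ and rank at most $d^{1+\varepsilon}$ is NP-hard. For forms of rank at most $\kappa d$, it is W[1]-hard in the parameter $\kappa$.*

Theorem 1.1 counts algebraic operations, including root extraction and generic choices (Sec. 2.1). We do not analyse bit complexity or optimise the exponent. The theorem is of interest when $d$ is large, and does not improve the decomposition of tensors of order three.

Several ingredients are known. That small Cayley–Bacharach sets lie on curves of low degree is classical [7, 15, 19], and has been applied to tensors in [1, 2]. We prove the weak version that we need. Sec. 2.3 is a variant of Wedderburn's rank reduction. Locating points of a curve from a Hankel kernel is familiar from the decoding of algebraic geometry codes [22]. The new step is Theorem 3.4, which finds a *minimal* decomposition when neither the curve nor the points are unique.

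In Sec. 2 we fix the notation and describe the structure of a minimal decomposition. In Sec. 3 we give the algorithm and prove Theorem 1.1. In Sec. 4 we compute the rank of a family of examples, deduce Theorem 1.2, and treat ternary forms.

## 2. Duality, moment matrices and curves

### 2.1. Notation and preliminaries

Let $R$ be the polynomial ring in $n$ variables, divided into blocks of sizes $n_1,\dots,n_k$. For $a\in\mathbb Z^k$, let $R_a$ be the space of polynomials of degree at most $a_i$ in block $i$. It is zero if some $a_i<0$. An integer used as a multidegree stands for the constant vector. Evaluation at $z\in\mathbb K^n$ is denoted by $\mathbf 1_z$.

As in [3], we identify $T$ with the linear form $\Lambda\in R_\delta^*$ such that
$$\Lambda(\ell_1^{\delta_1}\cdots\ell_k^{\delta_k})=T(\ell_1,\dots,\ell_k).$$
Here $\ell_i$ is an affine form in block $i$, identified on the right with its vector of coefficients.

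An *operation* is an arithmetic operation or zero test in $\mathbb K$, an evaluation of $T$, the extraction of the roots of a univariate polynomial, or the choice of a generic scalar. Correctness means correctness whenever each generic choice avoids a proper algebraic subset determined by the input and the earlier choices.

We use two standard facts.

- **(F1)** By interpolation, $\Lambda$ can be evaluated on a product of a bounded number of powers of affine forms in each block, using $(2|\delta|)^{O(k)}$ evaluations of $T$.
- **(F2)** The products $\ell_1^{a_1}\cdots\ell_k^{a_k}$ span $R_a$. Hence the elements of a given subspace of $R_a^*$ of dimension at most $s$ are determined by their values on $s$ generic such products.

### 2.2. Tensor decomposition

Fix a minimal decomposition of $T$. After a generic change of coordinates in each $E_i$, it reads
$$\Lambda=\sum_{z\in Z}\gamma_z\mathbf 1_z\quad\text{on }R_\delta,\qquad Z\subset\mathbb K^n,\quad\gamma_z\ne0 .$$
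Put $\rho=\lfloor (d-1)/2\rfloor$.

**Definition 2.1.** A point $z\in Z$ is *separated* if some polynomial in $R_\rho$ vanishes on $Z\setminus\{z\}$ but not at $z$. We write $Z_0$ for the set of separated points and $Z_1=Z\setminus Z_0$.

No polynomial in $R_\rho$ vanishes at all points of $Z_1$ except one. Otherwise we could cancel its values on $Z_0$ with the separators of these points.

**Decomposition problem.** *Given integers $r,\kappa\ge1$ and a tensor having a minimal decomposition with $|Z|\le r$ and $|Z_1|\le\kappa d$, find a minimal decomposition.*

Every tensor of rank at most $r$ satisfies these hypotheses with $\kappa=\lceil r/d\rceil$. We assume them until the end of Sec. 3, and put
$$e=10\kappa,\qquad c=ke^2 .$$

### 2.3. Moment matrices

We first find a set containing $Z_0$ which can be read from $\Lambda$.

**Definition 2.2.** A point $p\in\mathbb K^n$ is *visible* if there is $g_p\in R_\rho$ with $g_p(p)\ne0$ and
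$$\Lambda(g_ph)=h(p)\quad\text{for all }h\in R_{\delta-\rho}.$$
Its *weight* is $w_p=1/g_p(p)$. The set of visible points is denoted by $\mathcal P$.

The weight is well defined, since two choices satisfy $g_p(p)=\Lambda(g_pg_p')=g_p'(p)$.

**Proposition 2.3.**

1. *We have $|\mathcal P|\le|Z|$ and $Z_0\subset\mathcal P$, with $w_z=\gamma_z$ for $z\in Z_0$.*
2. *We have $|\mathcal P\setminus Z_0|\le|Z_1|$, and every polynomial in $R_{\delta-\rho}$ vanishing on $Z_1$ vanishes on $\mathcal P\setminus Z_0$.*

*Proof.* Let $p\ne q$ be visible, and take an affine form $t$ with $t(p)=1$ and $t(q)=0$. Since $2\rho+1\le d$,
$$g_q(p)=\Lambda(g_pg_qt)=g_p(q)t(q)=0.$$
Thus the $\mathbf 1_p$, $p\in\mathcal P$, are independent on $R_{\delta-\rho}$. On this space,
$$\mathbf 1_p=\sum_{z\in Z}\gamma_zg_p(z)\mathbf 1_z, \tag{1}$$
so $|\mathcal P|\le|Z|$. If $g$ separates $z\in Z_0$ and $g(z)=1$, we may take $g_z=g/\gamma_z$. This proves the first assertion. If $p\in\mathcal P\setminus Z_0$, then $g_p$ vanishes on $Z_0$, so (1) involves only $Z_1$. This proves the second. ∎

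**Proposition 2.4.** *The visible points and their weights can be computed in $(nr)^{O(1)}(2|\delta|)^{O(k)}$ operations.*

*Proof.* For an affine form $t$, consider the bilinear form $H_t(g,g')=\Lambda(tgg')$ on $R_\rho$. If $p$ is visible, the splitting
$$R_\rho=\langle g_p\rangle\oplus\{g:g(p)=0\}$$
is orthogonal for every $H_t$, and $H_t(g_p,g_p)=t(p)g_p(p)$. Hence the rank of $H_t$ is below its generic value on the hyperplane $t(p)=0$.

The catalecticant map $R_\rho\to R_{\delta-\rho}^*$ has rank at most $r$. So $r$ generic products of powers $u_1,\dots,u_r$ span $R_\rho$ modulo its kernel. The moment matrix $(\Lambda(tu_au_b))$ then has the same rank as $H_t$, and is computable by (F1).

Let $\Delta(t)$ be a minor of maximal size which is not identically zero. It has degree at most $r$, and is divisible by the linear form $t\mapsto t(p)$ for each visible $p$. To find these factors, restrict $\Delta$ to a generic line of direction $v$. At a root of multiplicity $\mu$, the gradient of $\partial_v^{\mu-1}\Delta$ is normal to the component of $\{\Delta=0\}$ through that root. These derivatives are obtained by interpolation.

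This gives at most $r$ candidate points. By (F2), testing Definition 2.2 for a candidate amounts to solving a linear system for $g_p\in\langle u_1,\dots,u_r\rangle$. ∎

### 2.4. Curves through the remaining points

**Proposition 2.5.** *Let $Y\subset\mathbb K^2$ be finite and nonempty. Suppose that no polynomial of degree at most $\rho$ vanishes at all points of $Y$ except one. Then the least degree $\alpha$ of a curve containing $Y$ satisfies $\alpha(d+2)<10|Y|$.*

*Proof.* Let $F$ define such a curve. By minimality, $F$ is squarefree and $|Y|\ge\alpha(\alpha+1)/2$. Let $F_a$ be an irreducible factor, of degree $\alpha_a$. The set $Y_a$ of points of $Y$ lying on no other factor is nonempty, again by minimality.

Put $\beta=\lfloor|Y_a|/\alpha_a\rfloor+\alpha_a$. Modulo $F_a$, the polynomials of degree at most $\beta$ form a space of dimension
$$\alpha_a\beta-\alpha_a(\alpha_a-3)/2>|Y_a|.$$
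So $Y_a$ lies in a complete intersection of $F_a$ with a curve of degree at most $\beta$. Such a scheme imposes independent conditions in degree $\alpha_a+\beta-2$. Multiplying a separator by $F/F_a$, we separate a point of $Y$ in degree $\alpha+\beta-2$.

This degree must exceed $\rho$, whence $|Y_a|>\alpha_a(\rho+2-2\alpha)$. The sets $Y_a$ are disjoint, so
$$\alpha(\rho+2)<|Y|+2\alpha^2<5|Y|.$$
We conclude since $2(\rho+2)\ge d+2$. ∎

Kronecker's device of differentiating a generic projection lifts this curve to any dimension.

**Proposition 2.6.** *Suppose $Z_1\neq\emptyset$, and let $t,y$ be generic linear forms in the coordinates $x_i$. There are polynomials $P,U_1,\dots,U_n$ in two variables, of degree at most $e$, with $P$ squarefree, such that for $Q=\partial P/\partial y$ the equations*
$$P(t,y)=0,\qquad Q(t,y)\,x_i=U_i(t,y)\quad(1\le i\le n) \tag{2}$$
*hold on $Z_1$. In any set of solutions of (2) on which $t$ is injective, $Q$ vanishes at no more than $e^2$ points.*

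*Proof.* Write $t=\sum\mu_ix_i$ and $y=\sum\lambda_ix_i$ with indeterminate coefficients. Over the algebraic closure of $\mathbb K(\mu,\lambda)$, the projection $(t,y)$ is injective on $Z_1$, and its image satisfies the hypothesis of Proposition 2.5. A curve of least degree through this image therefore has degree less than $e$.

Its equation $P$ is squarefree, and can be chosen with coefficients in $\mathbb K[\mu,\lambda]$. Differentiating the identity $P(t(z),y(z))=0$ with respect to $\lambda_i$ gives (2), with $U_i=-\partial P/\partial\lambda_i$. We then specialise $\mu,\lambda$ generically.

A component of $\{P=0\}$ on which $t$ is constant carries at most one point of the given set. Any other component, of degree $\alpha_a$, meets $\{Q=0\}$ in at most $\alpha_ae$ points. ∎

Subtracting a visible term may increase the rank (Example 4.2). However, only a few subsets of $\mathcal P$ need to be tried. Let $\operatorname{cl}(Y)$ be the zero set of the polynomials of total degree at most $e$ which vanish on $Y$.

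**Proposition 2.7.** *There are $Y\subset\mathcal P$ with $|Y|\le c^2$, and $\mathcal Q\in\{Y,\ \mathcal P\cap\operatorname{cl}(Y)\}$, such that $\mathcal P\setminus\mathcal Q\subset Z_0$ and the set $Z'=Z\setminus(\mathcal P\setminus\mathcal Q)$ satisfies one of the following:*

- *(a) $|Z'|\le c^2$;*
- *(b) $d\ge3c$ and $\emptyset\ne Z_1\subset Z'\subset\operatorname{cl}(Z_1)$.*

*In both cases, the affine span of $Z'$ has dimension less than $c^2$.*

*Proof.* If $Z_1=\emptyset$ or $d<3c$, then $|Z_1|\le3c\kappa\le c^2$. Take $\mathcal Q=Y=\mathcal P\setminus Z_0$, so that $Z'=Z_1$, and apply Proposition 2.3.

Otherwise take $\mathcal Q=\mathcal P\cap\operatorname{cl}(Z_1)$. As $e\le d-\rho$, this set contains $\mathcal P\setminus Z_0$, and (b) holds. By (2), at the points of $Z_1$ where $Q\ne0$, a polynomial of degree at most $e$ equals $Q^{-e}$ times a polynomial in $t,y$ of degree at most $e^2$. Thus, on polynomials of degree at most $e$, the evaluations at $Z_1$ span a space of dimension at most
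$$e^2+\binom{e^2+2}{2}\le c^2 .$$
The evaluations at $\operatorname{cl}(Z_1)$ span the same space, which bounds the affine span of $Z'$. Choose $Y\subset\mathcal Q$ giving a basis of the evaluations at $\mathcal Q$. Then $\mathcal Q=\mathcal P\cap\operatorname{cl}(Y)$. ∎

## 3. Algorithm

We first describe the algorithm, and then prove that its search always contains a minimal decomposition.

For $\mathcal Q$ as in Proposition 2.7, put
$$\Lambda'=\Lambda-\sum_{p\in\mathcal P\setminus\mathcal Q}w_p\mathbf 1_p=\sum_{z\in Z'}\gamma_z\mathbf 1_z .$$
This decomposition of $\Lambda'$ is minimal. Let $E_i'\subset E_i$ be the smallest subspaces in which the corresponding tensor can be written. They are spanned by its block gradients at generic points, and have dimension at most $c^2$. They contain all the factors of the decomposition, since otherwise a projection onto some $E_i'$ would remove a term.

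We may therefore work in $m\le kc^2$ affine variables, and compute all the moments of $\Lambda'$ by interpolation. We keep the notation $R_a$ for these variables. Proposition 2.6 applies in them, and we fix generic linear forms $t,y$.

Put $b=8c^2$. A *type* is a pair $(j,\sigma)$, where $j$ is a multidegree with $c\le j\le\delta+r+c^2$, and $0\le\sigma\le r$. For $G\in\mathbb K[t,y]$ of degree at most $2e$, consider the moment matrix
$$\mathbb H_j(G)=\big(\Lambda'(G\,x^\alpha x^\beta)\big)_{x^\alpha\in R_{\delta-j-c},\ x^\beta\in R_j}.$$
It may have no rows. For each type, fix generic matrices $\mathbb A$ with $\sigma$ rows and $\mathbb B$ with $\sigma+b$ columns. Write $\mathbb A\,\mathbb H_j(G)\,\mathbb B=(\mathbb M_1\ \ \mathbb M_2)$ with $\mathbb M_1$ square. For $\xi\in\mathbb K^b$, put
$$s=\mathbb B\begin{pmatrix}-\operatorname{adj}(\mathbb M_1)\,\mathbb M_2\,\xi\\ \det(\mathbb M_1)\,\xi\end{pmatrix}\in R_j. \tag{3}$$
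For a fixed $G$ with $\operatorname{rank}\mathbb H_j(G)=\sigma$ and generic $\mathbb A,\mathbb B$, this parametrises $\ker\mathbb H_j(G)\cap\operatorname{im}\mathbb B$.

**Definition 3.1.** A *branch* of type $(j,\sigma)$ consists of polynomials $F,Q,G,U_1,\dots,U_m\in\mathbb K[t,y]$ of degree at most $2e$, a polynomial $W\in\mathbb K[t]$ of degree at most $2c^2$, and a vector $\xi\in\mathbb K^b$. With $s$ as in (3) and $\tilde s=Q^{|j|}s(U/Q)$, its *points* are the images under $U/Q$ of the solutions of
$$F=\tilde s=0,\qquad W\,Q\,\operatorname{Jac}(F,\tilde s)\ne0. \tag{4}$$
A *configuration* consists of at most $e$ branches and at most $c^3$ further points of $\mathbb K^m$, called *free*. Its *length* is the total number of solutions of the systems (4), plus the number of free points.

The length is finite, since (4) retains only simple zeros. Once the types are fixed, a configuration depends on $\operatorname{poly}(k,\kappa)$ scalars, however large its length.

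> **Algorithm 3.2 (Decomposition).**
>
> *Input:* $T$, $r$, $\kappa$. *Output:* a minimal decomposition of $T$.
>
> 1. Change coordinates generically. Compute $\mathcal P$ and the weights.
> 2. For each $Y\subset\mathcal P$ with $|Y|\le c^2$, and each $\mathcal Q\in\{Y,\mathcal P\cap\operatorname{cl}(Y)\}$, compute $\Lambda'$ and the spaces $E_i'$. Discard this choice if some $\dim E_i'>c^2$.
> 3. For each remaining choice, find a configuration of least length at most $r$, if there is one, such that $\Lambda'$ is a combination of the evaluations at its points. Add back the terms subtracted from $\Lambda$.
> 4. Check the resulting expressions against $T$ at a generic point. Return the shortest valid one.

The proof of correctness uses an estimate on curves. Let $F$ be irreducible, let $F,Q,U_i$ have degree at most $e$, and suppose that $\varphi=U/Q$ is injective on the nonempty set $\Omega=\{F=0,\ Q\ne0\}$, which we assume smooth. Let $C$ be the smooth projective model of $\Omega$.

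We write $L(D)$ for the Riemann–Roch space of a divisor $D$ on $C$. Let $B_i$ be the least effective divisor such that $L(B_i)$ contains the coordinates of $\varphi$ in block $i$, and put $B(j)=\sum j_iB_i$. The image $V_j$ of $R_j$ in $\mathbb K(C)$ lies in $L(B(j))$.

**Proposition 3.3.** *We have $1\le\deg B(1)\le c$. For every multidegree $j\ge c$,*
$$\dim V_j>\deg B(j)-c^2 .$$

*Proof.* The affine forms in block $i$ define a linear subsystem of $|B_i|$ without base points. By Bertini's theorem, a generic such form $\ell$ has $\deg B_i$ distinct zeros, all in $\Omega$. Bézout's theorem gives $\deg B_i\le e^2$. Since $\varphi$ is not constant, the first assertion follows.

For $j=c$ the inequality holds because $\deg B(c)\le c^2$. Suppose that $j'$ is obtained from $j\ge c$ by increasing $j_i$ by one. Polynomials of total degree less than $c$ interpolate on any $c$ points. So evaluation at the zeros of $\ell$ maps $V_{j'}$ onto $\mathbb K^{\deg B_i}$. Its kernel contains $\ell V_j$. Hence $\dim V_{j'}\ge\dim V_j+\deg B_i$, and we conclude by induction. ∎

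The idea of the next proof is as follows. The points lying on one component of the curve are cut out by a polynomial, up to a residual divisor of bounded degree. Once this divisor is fixed, the polynomials giving equally short decompositions fill an open subset of a *linear* space. This space has bounded codimension in the kernel of a moment matrix, so the small generic subspace (3) meets it.

**Theorem 3.4.** *For $\mathcal Q$ as in Proposition 2.7 and generic $t,y,\mathbb A,\mathbb B$, there is a configuration of length at most $|Z'|$ such that $\Lambda'$ is a combination of the evaluations at its points.*

*Proof.* In case (a), take all the points of $Z'$ as free points. Assume (b). The equations (2) have degree at most $e$, so they hold on $Z'$. Moreover $t$ is injective on $Z'$.

*Step 1: the components.* Let $F_a$ run over the irreducible factors of $P$ which vanish at more than $e^2$ points of $Z'$. Put
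$$Z_a=\{z\in Z':F_a=0,\ Q\ne0\text{ at }(t(z),y(z))\}.$$
These sets are nonempty by Proposition 2.6. They are disjoint because $Q=\partial P/\partial y$. At most $e^3+e^2$ points of $Z'$ belong to none of them, and we declare these points free.

Fix $a$. The set $\Omega=\{F_a=0,\ Q\ne0\}$ is smooth. The polynomials $tQ-\sum\mu_iU_i$ and $yQ-\sum\lambda_iU_i$ have degree at most $e$ and vanish at more than $e^2$ points of $\{F_a=0\}$. They are therefore divisible by $F_a$. Thus $(t,y)\circ\varphi$ is the identity on $\Omega$, and Proposition 3.3 applies.

View $Z_a$ as a reduced divisor $D$ on $\Omega$, and define
$$\Lambda_a=\sum_{z\in Z_a}\gamma_z\mathbf 1_z\quad\text{on }L(B(\delta)).$$
The polynomial $G=QP/F_a$ vanishes on $Z'\setminus Z_a$, but not identically on $C$. Hence, for every $j$,
$$\ker\mathbb H_j(G)=\{s\in R_j:\ \Lambda_a(su)=0\text{ for all }u\in G\,V_{\delta-j-c}\}. \tag{5}$$

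*Step 2: the multidegree.* Since $d\ge3c$, we can pass from the multidegree $c$ to $\delta-2c$ by increasing one entry at a time. Continue this sequence with $\delta-2c+1,\ \delta-2c+2,\dots$ Along it, $\deg B(j)$ starts at most at $c^2$ and increases by at most $c$ at each step.

Let $j$ be the first term with $\deg B(j)\ge|Z_a|+c^2$. Then $j\le\delta+r+c^2$. By Proposition 3.3, some $s_0\in R_j$ vanishes on $D$ but not identically on $C$. Write
$$\operatorname{div}(s_0)+B(j)=D+E,\qquad E\ge0,\quad\deg E\le c^2+c\le2c^2 .$$

*Step 3: a linear family of decompositions.* Put $\mathcal W=L(B(\delta-j)+E)$ and
$$\mathcal G=\{s\in R_j:\ s|_C\in L(B(j)-E),\ \ \Lambda_a(su)=0\text{ for all }u\in\mathcal W\}.$$
This linear space contains $s_0$, since $s_0u$ vanishes on $D$ for every $u\in\mathcal W$.

For $s\in\mathcal G$ nonzero on $C$, the divisor $D_s=\operatorname{div}(s)+B(j)-E$ is effective of degree $|Z_a|$. Let $\mathcal G^\circ$ be the set of those $s$ for which $D_s$ is reduced and contained in $\Omega$. It is an open cone in $\mathcal G$ containing $s_0$.

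For $s\in\mathcal G^\circ$, the form $\Lambda_a$ vanishes on
$$s\,\mathcal W=L(B(\delta)-D_s),$$
which is the common kernel of the evaluations at $D_s$. So $\Lambda_a$ is a combination of these $|Z_a|$ evaluations.

*Step 4: the codimension.* We have $GV_{\delta-j-c}\subset\mathcal W$, so $\mathcal G\subset\ker\mathbb H_j(G)$ by (5). If $j\le\delta-2c$, then
$$\dim\mathcal W\le\deg B(\delta-j)+2c^2+1,\qquad \dim GV_{\delta-j-c}>\deg B(\delta-j)-2c^2,$$
the second inequality coming from Proposition 3.3. Otherwise $\deg B(\delta-j)\le2c^2$, and $\dim\mathcal W\le4c^2+1$.

In both cases $GV_{\delta-j-c}$ has codimension at most $4c^2+1$ in $\mathcal W$. Vanishing on $E$ imposes at most $2c^2$ conditions. Hence $\mathcal G$ has codimension at most $6c^2+1<b$ in $\ker\mathbb H_j(G)$.

Let $\sigma=\operatorname{rank}\mathbb H_j(G)\le r$. Then $\mathcal G$ has codimension less than $\sigma+b$ in $R_j$, so the generic subspace $\operatorname{im}\mathbb B$ meets $\mathcal G^\circ$. Some $s\in\mathcal G^\circ$ is thus of the form (3).

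*Step 5: removing the residual points.* Choose $W\ne0$ of degree at most $2c^2$ vanishing at the values of $t$ on $E\cap\Omega$. On $\Omega$, the divisor of $s$ is $D_s+E$. With $F=F_a$, the solutions of (4) are therefore exactly the points of $D_s$ where $W\ne0$. The other points of $D_s$ number at most $2c^2\deg F_a$, and we declare their images free.

Doing this for every $a$ gives at most $e$ branches and at most $e^3+e^2+2ec^2\le c^3$ free points. The length is at most $|Z'|$. ∎

**Proposition 3.5.** *For each choice of $\mathcal Q$, step 3 of the algorithm takes $(2r|\delta|)^{\operatorname{poly}(k,\kappa)}$ operations.*

*Proof.* Call a quantity *small* if it obeys this bound. The number of choices of types and of the number of free points is small. Fix one, and let $\theta$ be the $\operatorname{poly}(k,\kappa)$ scalar parameters of the configuration.

For each value of $\theta$, the algebra of a branch,
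$$\mathcal A=\mathbb K[t,y,v]\big/\big(F,\ \tilde s,\ 1-vWQ\operatorname{Jac}(F,\tilde s)\big),$$
is reduced. It is the algebra of functions on the solutions of (4). Its dimension is small by Bézout's theorem, so it is spanned by monomials of small degree. The coordinate $x_i$ maps to $vW\operatorname{Jac}(F,\tilde s)\,U_i$.

By Hermann's bound [13], ideal membership in three variables is a linear system of size polynomial in the degrees. Thus $\dim\mathcal A$ is determined by ranks of matrices of small size, whose entries are polynomials in $\theta$ of small degree. The same holds for the condition that $\Lambda'$ vanish on the kernel of the map from $R_\delta$ to the product of these algebras and of the evaluations at the free points. This condition says precisely that $\Lambda'$ is a combination of the evaluations at the configuration.

By Mulmuley's formula [17], the rank of a matrix is determined by the vanishing of polynomially many explicit polynomials in its entries, of polynomial degree. The admissible $\theta$ of a given length are therefore defined by a formula of small size and degree in $\operatorname{poly}(k,\kappa)$ variables.

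Quantifier elimination for an existential formula of size $L$ and degree $\Delta$ in $p$ variables takes $(2L\Delta)^{\operatorname{poly}(p)}$ operations [12]. It decides whether there is an admissible $\theta$ and, together with root extraction, finds one coordinate by coordinate. We then solve the bivariate systems (4), and a linear system for the coefficients. ∎

**Theorem 3.6.** *Suppose that $T$ has a minimal decomposition with at most $r$ terms, of which at most $\kappa d$ are not separated. Then Algorithm 3.2 returns a minimal decomposition in $n^{O(1)}(2r|\delta|)^{\operatorname{poly}(k,\kappa)}$ operations.*

*Proof.* Step 1 is Proposition 2.4. Step 2 examines at most $2(r+1)^{c^2}$ choices. Membership in $\operatorname{cl}(Y)$ is a linear dependence between evaluations, tested on generic $e$-th powers as in (F2). Step 3 is Proposition 3.5.

For the choice given by Proposition 2.7, Theorem 3.4 yields a decomposition of length at most $|\mathcal P\setminus\mathcal Q|+|Z'|=|Z|$. Step 4 accepts only decompositions of $T$, so the output is minimal. ∎

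*Proof of Theorem 1.1.* Run the algorithm with $\kappa=\lceil r/d\rceil$, stopping at the above bound. If the rank is at most $r$, Theorem 3.6 applies. Otherwise step 4 accepts no expression of length at most $r$. ∎

## 4. Examples and applications

In this section $k=1$. We use homogeneous coordinates, so that $\Lambda$ is a linear form on the forms of degree $d$.

### 4.1. A family of explicit ranks

Give $\mathbb K^\nu$ a nondegenerate symmetric bilinear form, and let $q$ be the dual quadratic form. Let $v_1,\dots,v_M$ be pairwise nonproportional vectors of square $1$. Let $\omega$ be the largest number of them which are pairwise orthogonal.

**Proposition 4.1.** *If $d\ge7$ and $d>2M(\nu+2)+1$, the form*
$$T=x_0^{d-2}q(x)+\sum_{i=1}^M(x_0+v_i\cdot x)^d$$
*has rank $\nu(d-1)+M-2\omega$.*

*Proof.* Extend $\omega$ pairwise orthogonal vectors $v_i$ to an orthonormal basis, in which $q=\sum x_a^2$. By Sylvester's theorem [10], $x_0^{d-2}x_a^2$ has rank $d-1$, and $x_0^{d-2}x_a^2+(x_0+x_a)^d$ has rank $d-2$. This gives the upper bound.

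The lower bound starts with a Hilbert function count in the manner of [9]. Let $o=(1:0:\dots:0)$, let $\mathfrak m$ be its ideal, and let $\Lambda_0$ correspond to $x_0^{d-2}q$. Note that $\Lambda_0$ vanishes on $\mathfrak m^3$. A minimal decomposition $Z$ gives
$$\Lambda_0=\gamma\mathbf 1_o+\sum_{z\in Y}c_z\mathbf 1_z,\qquad c_z\ne0,$$
with $Y\subset(Z\cup\{(1:v_i)\})\setminus\{o\}$. In particular $|Y|\le\nu(d-1)+2M$.

Let $N_j$ and $N_j'$ be the spaces of values on $Y$ of the forms of degree $j$ in $\mathfrak m$ and in $\mathfrak m^2$. For a generic linear form $g\in\mathfrak m$,
$$gN_{j-1}\subset N'_j\subset N_j .$$
Let $1\le j\le d-1$. If $h\in\mathfrak m$ has degree $j$ and vanishes on $Y$, then $\Lambda_0(hx_ax_0^{d-1-j})=0$ for all $a\geq1$. As $q$ is nondegenerate, $h\in\mathfrak m^2$. Hence $\dim N_j/N_j'=\nu$, and
$$\dim N_j\ge\dim N_{j-1}+\nu .$$

This inequality is strict for at most $2M$ values of $j$. Choose $j$ with $d-1-2M\le j\le d-1$ for which it is an equality. Then $N_j'=gN_{j-1}$, so $N_{j-1}$ is stable under multiplication by all $x_a/g$, $a\ge1$. It is therefore stable under multiplication by the indicator function of each line through $o$.

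Suppose that such a line contains a point $z\in Y$ and fewer than $j$ points of $Y$ in all. By interpolation on this line and stability, some $h\in\mathfrak m$ of degree $j-1$ vanishes on $Y\setminus\{z\}$ but not at $z$. Then $\Lambda_0(g^{d-j+1}h)\ne0$, although $g^{d-j+1}h\in\mathfrak m^3$. This is a contradiction.

Since $(\nu+1)(d-1-2M)>|Y|$, it follows that $Y$ lies on at most $\nu$ lines through $o$. As $\dim N_1=\nu$, there are exactly $\nu$, with independent directions. Take them as coordinate axes.

For $a\ne b$, the form $x_0^{d-2}x_ax_b$ vanishes on $Y\cup\{o\}$. So $q$ is diagonal, and the axes are orthogonal. Each axis contains at least $d-1$ points of $Y$. Otherwise some form $x_a^2\prod_{l=1}^{d-2}(x_0-\tau_lx_a)$ would vanish on $Y\cup\{o\}$, while $\Lambda_0$ does not vanish on it.

Let $\omega'\le\omega$ be the number of points $(1:v_i)$ on the axes. The set $Z$ contains the other points of $Y$, and also the $M-\omega'$ points $(1:v_i)$ off the axes. Hence $|Z|\ge\nu(d-1)+M-2\omega'$. ∎

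**Example 4.2.** For $d\ge18$, the form
$$x_0^{d-2}(x_1^2+x_2^2)+(x_0+x_1)^d+(x_0+x_2)^d$$
has rank $2d-4$. Its last two terms are visible, with $g_p=x_1^3$ and $g_p=x_2^3$. Subtracting them leaves a form of rank $2d-2$. This is why step 2 of the algorithm is needed.

### 4.2. Beyond the linear range

*Proof of Theorem 1.2.* We reduce from the problem of deciding whether a graph has a clique of size $s$. It is NP-hard, and W[1]-hard in $s$ [11].

Label the vertices by integers. An *object* is a pair $\pi=\{a,b\}\subset\{1,\dots,s\}$ together with adjacent vertices $u_a,u_b$. Define a symmetric matrix indexed by the objects, whose entry at $(\pi,u),(\pi',u')$ is
$$1\ \text{ if }\pi=\pi',\qquad (u_a-u'_a)^2\ \text{ if }\pi\cap\pi'=\{a\},\qquad 0\ \text{ if }\pi\cap\pi'=\emptyset .$$
Each block $(\pi,\pi')$ has rank at most $3$, so the matrix has rank $\nu\le3\binom s2^2$. It is the Gram matrix of vectors of square $1$ in a nondegenerate rational quadratic space of dimension $\nu$. Delete repetitions up to sign, and let $M$ vectors remain.

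An orthogonal family contains at most one object for each $\pi$. It contains one for every $\pi$ exactly when these objects form a consistent assignment of $s$ pairwise adjacent vertices. Thus $\omega=\binom s2$ if and only if the graph has a clique of size $s$.

Choose $d$ of polynomial size satisfying the hypotheses of Proposition 4.1 and $d^\varepsilon\ge\nu+1$. The rank of the resulting form determines $\omega$, and is at most $(\nu+1)d\le d^{1+\varepsilon}$. The parameter $\kappa=\nu+1$ is bounded in terms of $s$ alone. ∎

### 4.3. Ternary forms

In three variables, the tools of Sec. 2 give a guarantee with no restriction on the rank.

**Proposition 4.3.** *For every ternary form $T$ of degree $d$, a decomposition of length at most $11\operatorname{rank}(T)$ can be computed in $d^{O(1)}$ operations.*

*Proof.* In a generic affine chart, apply Proposition 2.4 with $r=\binom{d+2}2$, and put $\Lambda'=\Lambda-\sum_{p\in\mathcal P}w_p\mathbf 1_p$. If $\Lambda'=0$ we are done, since $|\mathcal P|\le|Z|$.

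Otherwise, find the least $\beta$ for which a generic form of degree $\beta$ apolar to $\Lambda'$ is squarefree. Intersect its curve with $d+1$ generic lines. By Bézout's theorem, a form of degree $d$ vanishing at these $\beta(d+1)$ points vanishes on the curve. So $\Lambda'$ is a combination of the evaluations at them. Add back the visible terms, and keep a linearly independent subset of the evaluations which still spans $\Lambda$.

By Proposition 2.3, $\Lambda'$ is a combination of evaluations at $Z_1\cup(\mathcal P\setminus Z_0)$, and $Z_1\ne\emptyset$. Let $\alpha$ be the least degree of a curve through $Z_1$.

If $\alpha\le d-\rho$, this reduced curve also contains $\mathcal P\setminus Z_0$, so $\beta\le\alpha$. By Proposition 2.5, the length is at most
$$|\mathcal P|+\alpha(d+1)\le11|Z|.$$
If $\alpha>d-\rho$, then $|Z|\ge\alpha(\alpha+1)/2>\frac14\binom{d+2}2$, while the length is at most $\binom{d+2}2$. ∎
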